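\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\one}{{\bf 1}}
\newcommand{\bareT}{\widehat{T}}
\def\esssup{\mathop{\rm ess\,sup}}

\title{Pseudo-gaps from row sums of the Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dorsch and Schulz-Baldes proved a H\"older bound, with any exponent below an explicit number $\nu$, for the integrated density of states of random hopping and polymer models at a hyperbolic critical energy. This note gives a short proof which works at the critical energy alone. There the Green function is explicit, and a dimension count bounds the number of nearby eigenvalues in terms of its large row sums. Markov's inequality finishes the argument. The proof needs fewer hypotheses, and one further lemma gives the exponent $\nu$ itself.
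\end{abstract}

\section{Heuristics and main result}
\label{sec-intro}

Let us begin with the simplest model to which the argument applies. Consider a Jacobi matrix
\begin{equation}
\label{eq-Ham}
(H\psi)(x)\;=\;-\,t(x+1)\psi(x+1)\,+\,v(x)\psi(x)\,-\,t(x)\psi(x-1)\;,
\qquad x\in\ZM\;,
\end{equation}
with $t(x)>0$ and $v(x)\in\RM$, and write $H_N$ for its restriction to $\{1,\ldots,N\}$. In the random hopping model, $v=0$ and the pairs $(t(2n),t(2n+1))$, $n\in\ZM$, are independent and identically distributed (i.i.d.). The integrated density of states (IDS) is the non-random, almost sure limit \cite{PF}
$$
\Nn(E)\;=\;\lim_{N\to\infty}\frac{1}{N}\,\#\{\mbox{eigenvalues of $H_N$ in $(-\infty,E]$}\}\;.
$$
Its behavior near $E=0$ is governed by
$$
\kappa_n\;=\;\frac{t(2n+1)}{t(2n)}\;,
\qquad
\gamma^0\;=\;\langle\log\kappa\rangle\;,
$$
where $\langle\,\cdot\,\rangle$ is the expectation and $\kappa$ has the law of the $\kappa_n$.

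\vspace{.2cm}

A small eigenvalue of $H$ is a large eigenvalue of its inverse, and by Gershgorin's theorem a matrix with a large eigenvalue has a row with a large absolute sum. A counting version of this remark says that many small eigenvalues require many such rows. Now the equation $H\psi=0$ can be solved by hand, and up to bounded factors the entries of the inverse are products of consecutive $\kappa_n$. The row sums are therefore controlled by the series
\begin{equation}
\label{eq-Y}
Y\;=\;1+\kappa_1+\kappa_1\kappa_2+\kappa_1\kappa_2\kappa_3+\ldots\;,
\end{equation}
known as a perpetuity. This suggests that the density of eigenvalues in $[-\epsilon,\epsilon]$ is at most a constant times $\PP(Y>c/\epsilon)$. Since $Y$ has a finite $p$th moment whenever $\langle\kappa^p\rangle<1$, one arrives at the following result.

\begin{theo}
\label{theo-hopping}
In the random hopping model, let the $t(x)$ take values in a compact subset of $(0,\infty)$, and let $\gamma^0<0$ and $\PP(\kappa>1)>0$. Then $\langle\kappa^\nu\rangle=1$ has exactly one solution $\nu>0$. For each $\delta\in[0,\nu)$ there is a constant $C_\delta<\infty$ with
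$$
|\Nn(E)-\Nn(0)|\;\leq\;C_\delta\,|E|^{\nu-\delta}\;,
\qquad E\in\RM\;.
$$
\end{theo}

For $\delta>0$ this is the main theorem of Dorsch and Schulz-Baldes \cite[Theorem~1]{DS}; values $\delta\geq\nu$ add nothing near $E=0$. They also proved a version for random polymer models \cite[Theorem~8]{DS}, which is contained in Theorem~\ref{theo-polymer} below. Their proof expresses the IDS as a rotation number of Pr\"ufer phases, follows the perturbed phase through several regions of projective space, compares its loops with a renewal process, and estimates the interarrival times by large deviations. De~Moor, Sadel and Schulz-Baldes \cite{DSS} later combined the phase dynamics with comparison processes and optional stopping. They showed that $\log|\Nn(E)-\Nn(0)|/\log|E|\to\nu$ as $E\to0$, so the exponent cannot be raised above $\nu$. Their lower bound is not reproved here. The case $\delta=0$ does not follow from either of these statements.

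\vspace{.2cm}

The proof below uses no phase dynamics, oscillation theory or renewal theory. For $\delta>0$, it consists of a dimension count and a geometric series. Several of the ingredients have precedents. For operators with a positive Green function, the row sum is the landscape function of Filoche and Mayboroda \cite{FM}, and bounds on the IDS in terms of it are called landscape laws \cite{DFM,AFMWZ}. Lemma~\ref{lem-count} is an elementary bound in the same spirit for an energy inside the spectrum. The zero modes of the hopping model are classical, and were recently used in \cite{MS} to estimate the smallest positive eigenvalue when $\gamma^0=0$. The power tail of $Y$ is due to Kesten \cite{Kes} and Goldie \cite{Gol}. Apart from the existence of the IDS, no result from the cited works enters the proofs.

\vspace{.2cm}

Section~\ref{sec-example} writes down the zero modes and isolates the one property of the model that is needed. Section~\ref{sec-polymer} verifies this property for polymer models, and can be skipped by a reader interested only in Theorem~\ref{theo-hopping}. Section~\ref{sec-bound} deduces the bound on the IDS. Its last subsection is needed only for $\delta=0$.

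\section{Example: zero modes of the hopping model}
\label{sec-example}

Given positive numbers $(\kappa_n)_{n\in\ZM}$, define $(\Pi_n)_{n\in\ZM}$ by $\Pi_0=1$ and $\Pi_n=\kappa_n\Pi_{n-1}$. In the hopping model, set
$$
u(2n)\,=\,\frac{(-1)^{n+1}\,\Pi_n}{t(2n+1)}\;,\qquad
w(2n+1)\,=\,\frac{(-1)^n}{\Pi_n}\;,\qquad
u(2n+1)\,=\,w(2n)\,=\,0\;.
$$
Substitution shows that $Hu=Hw=0$ and that the Wronskian is
\begin{equation}
\label{eq-Wronski}
t(x)\big(u(x)w(x-1)-w(x)u(x-1)\big)\;=\;1\;,\qquad x\in\ZM\;.
\end{equation}
Under the hypotheses of Theorem~\ref{theo-hopping}, the following property therefore holds with $E_c=0$, $I_n=\{2n,2n+1\}$, $L=2$ and $C=\max\{1,\esssup t(1)^{-2}\}$.

\vspace{.2cm}

\noindent{\bf Property (Z).} {\it There are constants $L,C\in(0,\infty)$, i.i.d.\ positive random variables $(\kappa_n)_{n\in\ZM}$, and a possibly random partition of $\ZM$ into consecutive non-empty intervals $I_n$ of at most $L$ sites, with $0\in I_0$, such that almost surely $H\psi=E_c\psi$ has real solutions $u,w$ satisfying \eqref{eq-Wronski} and}
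\begin{equation}
\label{eq-Z}
u(x)^2\;\leq\;C\,\Pi_n^2\;,\qquad w(x)^2\;\leq\;C\,\Pi_n^{-2}\;,\qquad x\in I_n\;,\;\;n\in\ZM\;.
\end{equation}

\section{Solutions at hyperbolic critical energies}
\label{sec-polymer}

\subsection{Polymer Hamiltonians}

Let us recall the setting of \cite{DS}. A polymer $\sigma$ is a non-empty list of at most $L$ pairs $(t,v)\in(0,\infty)\times\RM$. Place i.i.d.\ polymers $(\sigma_n)_{n\in\ZM}$ side by side, so that $\sigma_n$ occupies $I_n=\{x_n,\ldots,x_{n+1}-1\}$ with $x_0=0$. This defines $H$ by \eqref{eq-Ham}, and $\Nn$ is defined as before. (In \cite{DS} the model is made stationary by reweighting $\sigma_0$ and shifting the origin by less than $L$ sites. Neither step changes the almost sure limit $\Nn$.) The transfer matrices over a site and over a polymer are
$$
\bareT^E_x\;=\;\frac{1}{t(x)}\begin{pmatrix}v(x)-E&-t(x)^2\\1&0\end{pmatrix}\;,
\qquad
T^E_{\sigma_n}\;=\;\bareT^E_{x_{n+1}-1}\cdots\bareT^E_{x_n}\;.
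$$
They have determinant $1$. One calls $E_c$ a hyperbolic critical energy if the matrices $T^{E_c}_\sigma$ commute and each is hyperbolic or equal to $\pm\one$. They then have a common real eigenbasis, so for a fixed $M\in\mbox{\rm SL}(2,\RM)$,
$$
MT^{E_c}_\sigma M^{-1}\;=\;\pm\,D_{\kappa_\sigma}\;,
\qquad
D_\kappa\;=\;\begin{pmatrix}\kappa&0\\0&\kappa^{-1}\end{pmatrix}\;,
\qquad \kappa_\sigma>0\;.
$$
Put $\kappa_n=\kappa_{\sigma_n}$ and again $\gamma^0=\langle\log\kappa\rangle$. The coefficients $a_\sigma,b_\sigma,c_\sigma$ of \cite{DS} parametrize the traceless matrix
\begin{equation}
\label{eq-abc}
M\,(\partial_ET^{E_c}_\sigma)\,(T^{E_c}_\sigma)^{-1}M^{-1}
\;=\;\begin{pmatrix}c_\sigma&b_\sigma-a_\sigma\\a_\sigma+b_\sigma&-c_\sigma\end{pmatrix}\;.
\end{equation}
Of the four constants $C_1,\ldots,C_4$ on which \cite{DS} imposes conditions, only
$$
C_2\;=\;\esssup\,(a_\sigma+|b_\sigma|)
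$$
will play a role.

\subsection{Size of the two solutions}

The next proof rests on the standard formula for the energy derivative of a transfer matrix, which also underlies \cite[Proposition~3]{DS}.

\begin{lemma}
\label{lem-Z}
If $E_c$ is a hyperbolic critical energy and $C_2<\infty$, then {\rm (Z)} holds with $C=C_2$.
\end{lemma}

\noindent{\bf Proof.} All transfer matrices are taken at $E_c$. Define matrices $\Phi(x)$, $x\in\ZM$, by $\Phi(x_1)=M^{-1}$ and $\Phi(x+1)=\bareT_x\Phi(x)$. This recursion says that
$$
\Phi(x)\;=\;\begin{pmatrix}t(x)u(x)&t(x)w(x)\\u(x-1)&w(x-1)\end{pmatrix}
$$
for two solutions $u,w$ of $H\psi=E_c\psi$, and $\det\Phi(x)=1$ is \eqref{eq-Wronski}. Moreover, $\Phi(x_{n+1})=\pm M^{-1}D_{\Pi_n}$. The only non-zero entry of $\partial_E\bareT_x$ is $-1/t(x)$ in the upper left corner, so the product rule gives
$$
\Phi(x_{n+1})^{-1}(\partial_ET_{\sigma_n})\,\Phi(x_n)
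\;=\;\sum_{x\in I_n}\Phi(x+1)^{-1}(\partial_E\bareT_x)\,\Phi(x)
\;=\;\sum_{x\in I_n}\begin{pmatrix}-w(x)\\u(x)\end{pmatrix}\begin{pmatrix}u(x)&w(x)\end{pmatrix}\;.
$$
As $\Phi(x_n)=T_{\sigma_n}^{-1}\Phi(x_{n+1})$, the left side is the matrix \eqref{eq-abc} multiplied by $D_{\Pi_n}^{-1}$ on the left and by $D_{\Pi_n}$ on the right. The off-diagonal entries thus read
$$
\sum_{x\in I_n}u(x)^2\;=\;(a_{\sigma_n}+b_{\sigma_n})\,\Pi_n^2\;,
\qquad
\sum_{x\in I_n}w(x)^2\;=\;(a_{\sigma_n}-b_{\sigma_n})\,\Pi_n^{-2}\;,
$$
and \eqref{eq-Z} follows.
\hfill$\Box$

\section{Bound on the number of eigenvalues}
\label{sec-bound}

\subsection{A deterministic counting lemma}

Let $u,w$ be real solutions of $H\psi=E_c\psi$ satisfying \eqref{eq-Wronski}. The associated Green function is the symmetric kernel
$$
G(x,y)\;=\;-\,w(\min\{x,y\})\,u(\max\{x,y\})\;.
$$
For fixed $x$, the function $G(x,\cdot)$ is a multiple of $w$ on $y\leq x$ and of $u$ on $y\geq x$. Hence $(H-E_c)G(x,\cdot)$ vanishes away from $x$. Its value at $x$ is the Wronskian \eqref{eq-Wronski}, namely $1$. Since $H$ is symmetric,
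\begin{equation}
\label{eq-inverse}
G(H-E_c)\psi\;=\;\psi\qquad\mbox{for all finitely supported }\psi\;.
\end{equation}

\begin{lemma}
\label{lem-count}
For $\epsilon>0$, let $B$ be the set of $x\in\{1,\ldots,N\}$ with $\sum_{y=1}^N|G(x,y)|\geq1/\epsilon$. Then $H_N$ has at most $2|B|+2$ eigenvalues in $[E_c-\epsilon,E_c+\epsilon]$.
\end{lemma}

\noindent{\bf Proof.} Suppose there are more. Then the span of their eigenvectors contains some $\psi\neq0$ which, together with $\phi=(H_N-E_c)\psi$, satisfies the $2|B|+2$ linear conditions
$$
\psi(1)\;=\;\psi(N)\;=\;0\;,\qquad\psi|_B\;=\;\phi|_B\;=\;0\;.
$$
By the choice of the span, $\|\phi\|\leq\epsilon\|\psi\|$. Extend $\psi$ and $\phi$ by zero to $\ZM$. The first two conditions give $\phi=(H-E_c)\psi$, so $\psi=G\phi$ by \eqref{eq-inverse}. The other conditions give $\psi=G'\phi$, where $G'$ is the submatrix of $G$ indexed by $\{1,\ldots,N\}\setminus B$. This matrix is symmetric and all its absolute row sums are less than $1/\epsilon$, so $\|G'\|<1/\epsilon$ by Gershgorin's theorem. Thus $\|\psi\|\leq\|G'\|\,\epsilon\,\|\psi\|<\|\psi\|$, a contradiction.
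\hfill$\Box$

\subsection{The associated perpetuity}

\begin{proposi}
\label{prop-IDS}
Suppose that {\rm (Z)} holds and define $Y$ by \eqref{eq-Y}. Then for all $\epsilon>0$,
$$
\Nn(E_c+\epsilon)-\Nn(E_c-\epsilon)\;\leq\;4L\;\PP\Big(Y>\frac{1}{2LC\epsilon}\Big)\;.
$$
\end{proposi}

\noindent{\bf Proof.} Both of the series
$$
Y_n^+\;=\;1+\kappa_{n+1}+\kappa_{n+1}\kappa_{n+2}+\ldots\;,
\qquad
Y_n^-\;=\;1+\kappa_n+\kappa_n\kappa_{n-1}+\ldots
$$
have the law of $Y$. For $x\in I_n$ and $y\in I_m$, the bounds \eqref{eq-Z} give $|G(x,y)|\leq C\,\Pi_{\max\{n,m\}}/\Pi_{\min\{n,m\}}$, and so
$$
\sum_{y\in\ZM}|G(x,y)|\;\leq\;LC\,(Y_n^++Y_n^--1)\;.
$$
Hence $I_n$ can meet $B$ only if $Y_n^+$ or $Y_n^-$ exceeds $s=(2LC\epsilon)^{-1}$. As $B\subset I_0\cup\ldots\cup I_N$, it follows that $\langle|B|\rangle\leq2L(N+1)\,\PP(Y>s)$. Now take the expectation in Lemma~\ref{lem-count}, divide by $N$, and let $N\to\infty$ using bounded convergence.
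\hfill$\Box$

\subsection{End of the proof}
\label{sec-end}

\begin{theo}
\label{theo-polymer}
Let $H$ be a random polymer Hamiltonian with a hyperbolic critical energy $E_c$ and $C_2<\infty$. Assume that $\gamma^0<0$ and that $\langle\kappa^\nu\rangle=1$ for some $\nu>0$. Then for each $\delta\in[0,\nu)$ there is a constant $C_\delta<\infty$ with
$$
|\Nn(E_c+\epsilon)-\Nn(E_c)|\;\leq\;C_\delta\,|\epsilon|^{\nu-\delta}\;,\qquad\epsilon\in\RM\;.
$$
\end{theo}

\noindent{\bf Proof} of Theorems~\ref{theo-hopping} and~\ref{theo-polymer} for $\delta>0$. In Theorem~\ref{theo-hopping}, the function $p\mapsto\langle\kappa^p\rangle$ is finite and strictly convex. It has value $1$ and slope $\gamma^0<0$ at $p=0$, and it tends to infinity as $p\to\infty$ because $\PP(\kappa>1)>0$. This gives the existence and uniqueness of $\nu$.

In both theorems (Z) holds, by Section~\ref{sec-example} and Lemma~\ref{lem-Z} respectively. Let $p=\nu-\delta\in(0,\nu)$. The variable $\kappa$ is not constant, since otherwise $\kappa=1$ and $\gamma^0=0$. Jensen's inequality therefore yields $q=\langle\kappa^p\rangle<\langle\kappa^\nu\rangle^{p/\nu}=1$. By the subadditivity of $s\mapsto s^p$ and by Minkowski's inequality, respectively,
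$$
\langle Y^p\rangle\;\leq\;\sum_{k\geq0}q^k\quad\mbox{if }p\leq1\;,
\qquad\quad
\langle Y^p\rangle^{1/p}\;\leq\;\sum_{k\geq0}q^{k/p}\quad\mbox{if }p\geq1\;.
$$
Thus $\langle Y^p\rangle<\infty$. Since $\Nn$ is non-decreasing, Proposition~\ref{prop-IDS} and Markov's inequality give
$$
|\Nn(E_c+\epsilon)-\Nn(E_c)|\;\leq\;4L\,(2LC)^p\,\langle Y^p\rangle\;|\epsilon|^p
$$
for either sign of $\epsilon$, as claimed.
\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Remark.} The proof places no condition on $c_\sigma$, on a lower bound for $a_\sigma-|b_\sigma|$, or on higher energy derivatives of $T^E_\sigma$. Nor does it require $\kappa$ to be bounded. For unbounded $\kappa$, the exponent obtained in \cite[Section~4.5]{DS} is $\frac{\nu}{2}-\delta$.
\hfill$\diamond$

\subsection{The limiting case $\delta=0$}

By Proposition~\ref{prop-IDS}, the case $\delta=0$ of both theorems follows once $\PP(Y>s)$ is bounded by a constant times $s^{-\nu}$. The Kesten--Goldie theorem \cite{Kes,Gol} gives the exact asymptotics of this tail under additional assumptions on $\kappa$. For the upper bound alone, a good-$\lambda$ argument in the manner of Burkholder and Gundy \cite{BG} suffices.

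\begin{lemma}
\label{lem-tail}
If $\gamma^0<0$ and $\langle\kappa^\nu\rangle=1$ with $\nu>0$, then $f(s)=s^\nu\,\PP(Y>s)$ is bounded on $(0,\infty)$.
\end{lemma}

\noindent{\bf Proof.} By Section~\ref{sec-end}, $Y=\sum_{k\geq0}\Pi_k$ is almost surely finite. Fix $A\geq1$ with $\PP(Y>A)\leq2^{-\nu-1}$. Given $s>0$, let $\tau$ be the least $k\geq0$ with $\Pi_0+\ldots+\Pi_k>s$, so that $\{\tau<\infty\}=\{Y>s\}$. On this event, $Y\leq s+\Pi_\tau Y^+_\tau$. Hence $Y>2s$ forces $\tau<\infty$ and either $\Pi_\tau>s/A$ or $Y^+_\tau>A$.

The sequence $(\Pi_k^\nu)_{k\geq0}$ is a positive martingale of mean $1$, so Doob's maximal inequality gives $\PP(\sup_{k\geq0}\Pi_k>s/A)\leq(A/s)^\nu$. Furthermore, $Y_k^+$ is independent of the event $\{\tau=k\}$ and has the law of $Y$. Therefore
$$
\PP(Y>2s)\;\leq\;(A/s)^\nu\,+\,\PP(Y>s)\,\PP(Y>A)\;,
$$
which implies $f(2s)\leq(2A)^\nu+\frac12f(s)$. As $f\leq1$ on $(0,1]$, induction on $j$ shows that $f\leq2(2A)^\nu$ on every interval $(0,2^j]$.
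\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AFMWZ} D.~N.~Arnold, M.~Filoche, S.~Mayboroda, W.~Wang, S.~Zhang, {\sl The landscape law for tight binding Hamiltonians}, arXiv:2101.03282.

\bibitem{BG} D.~L.~Burkholder, R.~F.~Gundy, {\sl Extrapolation and interpolation of quasi-linear operators on martingales}, Acta Math. {\bf 124}, 249--304 (1970).

\bibitem{DFM} G.~David, M.~Filoche, S.~Mayboroda, {\sl The landscape law for the integrated density of states}, Adv. Math. {\bf 390}, 107946 (2021).

\bibitem{DSS} J.~De~Moor, C.~Sadel, H.~Schulz-Baldes, {\sl Footprint of a topological phase transition on the density of states}, Lett. Math. Phys. {\bf 113}, 96 (2023).

\bibitem{DS} F.~Dorsch, H.~Schulz-Baldes, {\sl Pseudo-gaps for random hopping models}, J. Phys. A: Math. Theor. {\bf 53}, 185201 (2020). Numbering as in arXiv:1907.11492.

\bibitem{FM} M.~Filoche, S.~Mayboroda, {\sl Universal mechanism for Anderson and weak localization}, Proc. Natl. Acad. Sci. USA {\bf 109}, 14761--14766 (2012).

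\bibitem{Gol} C.~M.~Goldie, {\sl Implicit renewal theory and tails of solutions of random equations}, Ann. Appl. Probab. {\bf 1}, 126--166 (1991).

\bibitem{Kes} H.~Kesten, {\sl Random difference equations and renewal theory for products of random matrices}, Acta Math. {\bf 131}, 207--248 (1973).

\bibitem{MS} D.~Markovi\'c, H.~Schulz-Baldes, {\sl Logarithmic transport at topological phase transitions of one-dimensional chiral quantum systems}, arXiv:2609.28688.

\bibitem{PF} L.~Pastur, A.~Figotin, {\sl Spectra of Random and Almost-Periodic Operators}, (Springer, Berlin, 1992).

\end{thebibliography}

\end{document}
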